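\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\omg}{{\omega_1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A symmetrizable L-space in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a regular, hereditarily Lindel\"of, symmetrizable space which is not separable. This answers a question of Arhangel'skii; the earlier counterexamples were either not regular or obtained by forcing. The example is zero-dimensional and has no $G_\delta$-diagonal.
\end{abstract}

\maketitle

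\section{Introduction}

The systematic study of the following class of spaces began with Arhangel'skii \cite{A}.

\begin{dfn}
A \emph{symmetric} on a set $X$ is a function $d:X^2\to[0,\infty)$ such that $d(x,y)=d(y,x)$, and $d(x,y)=0$ iff $x=y$. A space $X$ is \emph{symmetrizable} if, for some symmetric $d$, a set $U\subseteq X$ is open iff it contains a $d$-ball around each of its points.
\end{dfn}

The balls need not be neighbourhoods of their centres. If they are, then the space is semi-metrizable, and Lindel\"of semi-metrizable spaces are separable. Whether every regular Lindel\"of symmetrizable space is separable is a question of Arhangel'skii from the 1960s. Nedev \cite{Ne} showed that Lindel\"of symmetrizable spaces are hereditarily Lindel\"of. So a counterexample is the same thing as a symmetrizable \emph{L-space}, that is, a regular, hereditarily Lindel\"of, non-separable one.

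There are two partial answers. Shakhmatov \cite{Sh} forced a symmetrizable L-space, and Balogh, Burke and Davis \cite{BBD} found in ZFC a Hausdorff, non-regular counterexample. As far as we know, the existence of a regular counterexample in ZFC has remained open; see \cite{G1,G2} for background. Moore \cite{M} has since constructed an L-space in ZFC. On the other hand, Szentmikl\'ossy \cite{Sz} proved that MA$+\neg$CH rules out first countable L-spaces, and a symmetric provides a countable weak base at every point. So one might have expected a forcing axiom to rule out symmetrizable L-spaces as well.

We show that this is not the case: there is a zero-dimensional symmetrizable L-space in ZFC.

Our starting point is the main step in Soukup and Szeptycki's $\diamondsuit$-construction of a hereditarily Lindel\"of non-$D$-space \cite{SS}. There, an uncountable family is reflected to a countable elementary submodel, and a new point is built in $\omega$ steps so that the reflected family accumulates to it. The point must also be put into sets prescribed by earlier points. An $\omega$-cover property reconciles the two demands, by keeping uncountably many candidates available at each step. In our setting the prescribed sets come from the symmetry of $d$: if $u$ is close to the new point, then the new point has to be close to $u$. We get the covering property from Moore's colouring, and we avoid $\diamondsuit$ by admitting all points which obey certain rules. As in Tsaban's recent CH example of a regular Lindel\"of non-$D$-space \cite{Ts}, the points are functions on $\omg$ with bounded support. Most of the work goes into finding rules which make the topology of the symmetric regular.

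Section \ref{pre} collects the combinatorial tools, and Section \ref{constr} contains the construction and the main result. Section \ref{further} records some other properties of the example, and Section \ref{quest} lists questions.

\section{Preliminaries}\label{pre}

Given a symmetric $d$, let $B_n(x)=\{y:d(x,y)\le 2^{-n}\}$. In the topology of $d$, a set $C$ is closed iff it contains every $x$ with $d(x,C)=0$. We use the following standard facts.

\begin{fact}\label{facts}
\begin{enumerate}[(a)]
\item A space is hereditarily Lindel\"of iff it has no sequence $(z_\alpha)_{\alpha<\omg}$ with $z_\alpha\notin\cl\{z_\beta:\beta>\alpha\}$ for all $\alpha$.
\item In a Lindel\"of space with a base of clopen sets, any two disjoint closed sets are separated by a clopen set.
\item Every $\Sigma$-product of metrizable spaces is Fr\'echet--Urysohn \cite{No}.
\item If $M\prec H(\vartheta)$ is countable, $\Gamma\in M$, $\Gamma\subseteq\omg$ and $M\cap\omg\in\Gamma$, then $\Gamma$ is uncountable.
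\end{enumerate}
\end{fact}

Next, we fix Todorcevic's function $\rho$.

\begin{fact}[\cite{T1,T2}]
There are numbers $\rho(\alpha,\beta)\in\omega$ for $\alpha\le\beta<\omg$ such that $\rho(\alpha,\alpha)=0$, the sets
$$F_n(\beta)=\{\xi<\beta:\rho(\xi,\beta)\le n\}$$
are finite, and for all $\alpha\le\beta\le\gamma$
\begin{align}
\rho(\alpha,\gamma)&\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\label{r1}\\
\rho(\alpha,\beta)&\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.\label{r2}
\end{align}
\end{fact}

These inequalities imply that
\begin{equation}\label{r3}
F_n(\beta)\cap\alpha=F_n(\alpha)\quad\text{whenever }\alpha\le\beta\text{ and }n\ge\rho(\alpha,\beta).
\end{equation}
Let $\gamma_n(\beta)$ be the least ordinal above all elements of $F_n(\beta)$.

We also fix $k:\omg\to\omega\setminus\{0\}$ such that
\begin{equation}\label{stat}
\{\delta>\alpha:k(\delta)\ge\max\{q,\rho(\alpha,\delta)\}\}\text{ is stationary}
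\end{equation}
for all $\alpha<\omg$ and $q\in\omega$. To get $k$, split $\omg$ into stationary sets indexed by the pairs $(\alpha,q)$, and let each set take care of its own pair. For $\xi<\delta$ put
$$b(\xi,\delta)=\max\{\rho(\xi,\delta),k(\delta)\}.$$

The only deep result we need is the following case of Moore's theorem.

\begin{thm}[{\cite[Theorem 5.3]{M}}]\label{moore}
There is a colouring $o:[\omg]^2\to2$ with the following property. Suppose that $0<r<\omega$, $\mathcal A\subseteq[\omg]^r$ is uncountable and pairwise disjoint, $B\subseteq\omg$ is uncountable and $\chi:r\to2$. Then there are $\{\xi_0<\dots<\xi_{r-1}\}\in\mathcal A$ and $\beta\in B$ above $\xi_{r-1}$ such that $o(\xi_i,\beta)=\chi(i)$ for all $i<r$.
\end{thm}

It will be applied in this form, which replaces the $\omega$-covers of \cite{SS}.

\begin{lemma}\label{free}
There are numbers $e(\xi,\beta)\in\omega$ for $\xi<\beta<\omg$ with the following property. For every uncountable $B\subseteq\omg$ there is $\gamma<\omg$ such that, for every finite partial function $t$ from $\omg\setminus\gamma$ to $\omega$, uncountably many $\beta\in B$ satisfy $e(\xi,\beta)=t(\xi)$ for all $\xi\in\dom t$.
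\end{lemma}
\begin{proof}
We first prove this with $o$ in place of $e$, for $2$-valued $t$. Suppose that it fails for $B$. Choose recursively, for $i<\omg$, a function $t_i$ realized by only countably many members of $B$, and then $\beta_i\in B$ above $\dom t_i$ and above all these members. We can arrange that $\dom t_j$ lies above $\beta_i$ for $i<j$. After thinning out, all $t_i$ have the same size and the same sequence of values. By Theorem \ref{moore}, some $t_i$ is realized by some $\beta_j$ above $\dom t_i$. Then $i\le j$, contradicting the choice of $\beta_i$.

Now let $e(\xi,\beta)$ be the least $i$ with $o(\omega\cdot\xi+i,\omega\cdot\beta)=1$, or $0$ if there is none. Apply the first part to $\{\omega\cdot\beta:\beta\in B\}$.
\end{proof}

Finally, we describe the values taken by our points.

\begin{dfn}
The set of \emph{letters} is $S=\{\infty\}\cup\bigl(\omega\times\omega\times(\omega+1)\bigr)$. The \emph{height} of $s=(h,l,i)$ is $|s|=h$, and $|\infty|=\infty$.
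\begin{itemize}
\item If $i<\omega$, then $s$ is \emph{plain} and $\|s\|=\max\{h,i\}$.
\item If $i=\omega$, then $s$ is \emph{special} and $\|s\|=h$. A special letter is a \emph{marker} if $l$ is even, and a \emph{flag} if $l$ is odd.
\end{itemize}
For $m\in\omega$, let $s\vee m=s$ if $|s|\ge m$, and $s\vee m=(m,0,0)$ otherwise.
\end{dfn}

For $n\in\omega$, let $\pi_n(s)=\infty$ if $|s|\ge n$, and let $\pi_n(h,l,i)=(h,l,\min\{i,n\})$ if $h<n$. Write $s=_nt$ for $\pi_n(s)=\pi_n(t)$. Note that $s=_n\pi_n(s)$. The equivalence relations $=_n$ get finer as $n$ grows, and their classes form a clopen base for a metrizable topology on the countable set $S$. For functions $x,y$ into $S$, ``$x=_ny$ on $F$'' means that $x(\xi)=_ny(\xi)$ for all $\xi\in F$. The next claim is immediate from the definitions.

\begin{clm}\label{letters}
\begin{enumerate}[(a)]
\item A convergent sequence of special letters of bounded height is eventually constant.
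\item If $s$ is special, $|s|<n$, $t=_ns$ and $\|t\|<n$, then $t=s$.
\end{enumerate}
\end{clm}

\section{The Construction}\label{constr}

Our space is a set $X\subseteq S^{\omg}$. Each $x\in X$ has a \emph{level} $\ell(x)<\omg$ such that $x(\xi)=\infty$ iff $\xi\ge\ell(x)$. A marker $x(\alpha)$ of height $n$ names the points of level $\alpha$ whose distance from $x$ is $2^{-n}$. Flags will help to keep unions of such sets closed. Both kinds of special letters are limits of plain letters, so a point carrying them can be approximated by points which do not.

\subsection*{The points}

A \emph{$\xi$-box} is a set of the form $\{v\in S^\omg:v(\eta)\in E_\eta\text{ for all }\eta\in F\}$, where $F\subseteq\xi$ is finite and each $E_\eta$ is empty, a singleton, or an $=_n$-class for some $n$. For each $\xi<\omg$, fix a map from the even numbers onto the countable family of $\xi$-boxes, and a map from the odd numbers onto $\omega\times[\xi]^{<\omega}$. Through its second entry, a marker placed at $\xi$ then \emph{names} a $\xi$-box, and a flag placed at $\xi$ names a pair $(n,R)$.

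For $\xi<\delta$, call a letter $s\ne\infty$ \emph{admissible at $(\xi,\delta)$} if
\begin{itemize}
\item $\|s\|<b(\xi,\delta)$, and
\item if $s$ is a flag naming $(n,R)$ at $\xi$ and $n\ge k(\delta)$, then $F_n(\delta)\cap(\xi+1)\subseteq R$.
\end{itemize}
Enumerate the plain letters and the flags together as $\{s_i:i\in\omega\}$, and define $w_\beta\in S^\omg$ for $\beta<\omg$ by
$$w_\beta(\xi)=\begin{cases}
s_{e(\xi,\beta)}&\text{if $\xi<\beta$ and this letter is admissible at $(\xi,\beta)$,}\\
(0,0,0)&\text{for the other $\xi<\beta$,}\\
\infty&\text{if $\xi\ge\beta$.}
\end{cases}$$

If $x$ has finitely many markers below $\xi$, let
$$m_x(\xi)=\max\{|x(\alpha)|:\alpha<\xi,\ x(\alpha)\text{ is a marker},\ \rho(\alpha,\xi)\le|x(\alpha)|\},$$
where $\max\emptyset=0$.

We define the set $X_\delta$ of points of level $\delta$ by recursion on $\delta<\omg$. Let $X_{<\delta}$ be the union of the earlier levels. For $x\in S^\omg$ and $n\in\omega$, put
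\begin{multline*}
D_n(x)=\{v\in X_{<\delta}:x(\ell(v))\text{ is a marker of height }n\\
\text{naming a box which contains }v\}.
\end{multline*}
Let $X_\delta$ consist of all $x\in S^\omg$ with the following properties.

\begin{enumerate}[\textbf{X}(1)]
\item $x(\xi)$ is admissible at $(\xi,\delta)$ for $\xi<\delta$, and $x(\xi)=\infty$ for $\xi\ge\delta$.
\item For each $\xi<\delta$, $x$ has finitely many markers below $\xi$, and $|x(\xi)|\ge m_x(\xi)$.
\item For each limit $\nu<\delta$ there is $\beta\ge\nu$ such that $x(\xi)=w_\beta(\xi)\vee m_x(\xi)$ for all sufficiently large $\xi<\nu$.
\item If $v\in D_n(x)$ and $n\ge k(\ell(v))$, then $v=_nx$ on $F_n(\ell(v))$.
\item For all sufficiently large $n$, writing $\gamma=\gamma_n(\delta)$, every $u\in D_n(x)$ satisfies:
\begin{enumerate}[(a)]
\item $u=_nx$ on $F_n(\delta)$;
\item $u(\gamma)$ is a flag of height less than $n$;
\item if $v\in X_{<\delta}$ and $r=\rho(\ell(v),\delta)$ are such that $r\le\rho(\ell(u),\delta)$, $v(\gamma)=u(\gamma)$ and $v=_nu$ on $F_r(\delta)$, then $v\in D_n(x)$.
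\end{enumerate}
\end{enumerate}

Let $X=\bigcup_{\delta<\omg}X_\delta$ and $X_{\le\delta}=X_{<\delta+1}$. Since $w_\beta$ has no markers, $w_\beta\in X_\beta$ for all $\beta$. For $x\in X_\delta$, fix $n_0(x)\ge k(\delta)$ such that \textbf{X}(5) holds for all $n\ge n_0(x)$.

\subsection*{The symmetric}

Let $d(x,x)=0$, and for distinct $x,y\in X$ define $d(x,y)=d(y,x)$ as follows.
\begin{itemize}
\item If $\ell(x)=\ell(y)=\delta$, then $d(x,y)=2^{-n}$ for the largest $n$ such that $x=_ny$ on $F_n(\delta)$.
\item If $\ell(y)<\ell(x)$, then $d(x,y)=2^{-n}$ if $y\in D_n(x)$, and $d(x,y)=1$ if there is no such $n$. (There is at most one such $n$.)
\end{itemize}
Let $\tau$ be the topology of the symmetric $d$, and let $\mu$ be the topology which $X$ inherits from the product $S^\omg$. The topology $\mu$ is Hausdorff, has a clopen base, and is Fr\'echet--Urysohn by Fact \ref{facts}(c).

\begin{lemma}\label{basic}
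\begin{enumerate}[(a)]
\item The sets $X_\delta$ and $X_{\le\delta}$ are $\mu$-closed.
\item If $x\in X_\delta$, $n\ge n_0(x)$ and $y\in B_n(x)$, then $y=_nx$ on
$$W_n(\delta)=F_n(\delta)\cup\{\xi\ge\delta:\rho(\delta,\xi)\le n\}.$$
\item $\mu\subseteq\tau$, and $\mu$ and $\tau$ induce the same second countable topology on each $X_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $X_{\le\delta}=\{x\in X:x(\delta)=\infty\}$. By \textbf{X}(1), $X_\delta$ is cut out of $X_{\le\delta}$ by the closed conditions $|x(\xi)|<b(\xi,\delta)$ for $\xi<\delta$.

(b) This is clear if $\ell(y)=\delta$. If $y\in D_m(x)$ with $m\ge n$, use \textbf{X}(5)(a); both points take the value $\infty$ from $\delta$ on. Suppose that $x\in D_m(y)$ with $m\ge n$. Then \textbf{X}(4) for $y$ takes care of $F_n(\delta)$. Moreover, $y(\delta)$ is a marker of height $m$, so by \textbf{X}(2) we have $|y(\xi)|\ge m$ whenever $\xi\ge\delta$ and $\rho(\delta,\xi)\le m$.

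(c) The sets $W_n(\delta)$ increase to $\omg$. So by (b), every $\mu$-open set contains a ball around each of its points. If $Q\subseteq X_\delta$ and $x\in\cl_\mu Q$, then $x\in X_\delta$ and $d(x,Q)=0$. Hence $\tau$-closed subsets of $X_\delta$ are $\mu$-closed.
\end{proof}

The next lemma is our tool for proving regularity, and it is the reason for condition \textbf{X}(5).

\begin{lemma}\label{thick}
Suppose that $Q\subseteq X_\delta$ is $\mu$-closed, $C\subseteq X$ is $\tau$-closed and $Q\cap C=\emptyset$. Then there is a $\mu$-closed set $N$, disjoint from $C$, which contains a ball around each point of $Q$.
\end{lemma}
\begin{proof}
For $x\in Q$ choose $n(x)\ge n_0(x)$ with $B_{n(x)}(x)\cap C=\emptyset$, and let
$$N=\bigcup\{B_{n(x)}(x):x\in Q\}.$$
We show that $N$ is $\mu$-closed. Suppose that $x_i\in Q$, $y_i\in B_{n(x_i)}(x_i)$ and $y_i\to v\in X$ in $\mu$. Let $m_i=n(x_i)$ if $y_i\in X_\delta$, and define $m_i$ by $d(x_i,y_i)=2^{-m_i}$ otherwise. In both cases $m_i\ge n(x_i)$ and $y_i\in B_{m_i}(x_i)$.

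If the $m_i$ are unbounded, then a subsequence of $(x_i)$ converges to $v$ by Lemma \ref{basic}(b), so $v\in Q\subseteq N$. Hence we may assume that $m_i=m$ for all $i$, and that either all $\ell(y_i)>\delta$ or all $\ell(y_i)\le\delta$. It suffices to find $i$ with $v\in B_m(x_i)$.

\medskip
\noindent\textbf{Case I.} All $\ell(y_i)>\delta$.

The letters $y_i(\delta)$ are markers of height $m$, so $v(\delta)=y_i(\delta)$ for large $i$ by Claim \ref{letters}(a). This marker names a box containing $x_i$, hence $x_i\in D_m(v)$.

\medskip
\noindent\textbf{Case II.} All $\ell(y_i)\le\delta$.

Then $\ell(v)\le\delta$. If $\ell(v)=\delta$, then $v=_my_i=_mx_i$ on $F_m(\delta)$ for large $i$, and we are done.

Suppose that $\ell(v)<\delta$, and let $r=\rho(\ell(v),\delta)$. Levels are $\mu$-closed, so each level other than that of $v$ contains $y_i$ for only finitely many $i$. Only finitely many $\alpha<\delta$ satisfy $\rho(\alpha,\delta)<r$. Thus for all large $i$ we have $\ell(y_i)<\delta$, $y_i\in D_m(x_i)$ and $r\le\rho(\ell(y_i),\delta)$.

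Let $\gamma=\gamma_m(\delta)$. By \textbf{X}(5)(b) and Claim \ref{letters}(a), $v(\gamma)=y_i(\gamma)$ for large $i$. Also $v=_my_i$ on $F_r(\delta)$ for large $i$. Now \textbf{X}(5)(c) gives $v\in D_m(x_i)$.
\end{proof}

It remains to see that the rules leave us enough points. This is the content of the following theorem, whose proof adapts the limit step of \cite{SS}. The proof of the main result, Corollary \ref{maincor}, uses only its statement.

\begin{thm}\label{mainthm}
For every $A\subseteq X$ there is $\delta_0<\omg$ such that, whenever $z\in\cl_\mu A$ and $\ell(z)>\delta_0$, we have $z\in\cl_\tau(A\setminus X_{\le\eta})$ for all $\eta<\omg$.
\end{thm}

\begin{proof}
Take a countable $M\prec H(\vartheta)$, for a large enough $\vartheta$, which contains $A$, $\rho$, $e$, $(s_i)_{i\in\omega}$ and $(w_\beta)_{\beta<\omg}$. Let $\delta_0=M\cap\omg$. Fix $z\in\cl_\mu A$ of level $\zeta>\delta_0$, fix $\eta<\omg$, and fix any $p\ge b(\delta_0,\zeta)$. We construct $y\in X$ such that
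$$d(z,y)=2^{-p}\quad\text{and}\quad d(y,A\setminus X_{\le\eta})=0.$$
As $p$ can be arbitrarily large, this will prove the theorem.

\medskip
\noindent\textbf{Step 1. Reflection.}

Choose $a\in A$ with $a=_pz$ on $F_p(\zeta)$. For $\xi\in F_p(\zeta)$ we have $\|z(\xi)\|<b(\xi,\zeta)\le p$, and so $|a(\xi)|=|z(\xi)|<p$. In particular this holds for $\xi=\delta_0$, hence $\ell(a)>\delta_0$.

Thus $a$ has finitely many markers below $\delta_0$. For every $\xi<\omg$, define $m^*(\xi)$ like $m_a(\xi)$, but using only these markers. The function $m^*$ is bounded and belongs to $M$. We note that
\begin{equation}\label{zeta}
m^*(\zeta)\le p.
\end{equation}
Indeed, suppose that $a$ has a marker of height $h>p$ at some $\alpha<\delta_0$ with $\rho(\alpha,\zeta)\le h$. Then $\rho(\alpha,\delta_0)\le h$ by \eqref{r2}, so $|a(\delta_0)|\ge h>p$ by \textbf{X}(2), a contradiction.

By \textbf{X}(3), there are $\beta\ge\delta_0$ and $\nu_0<\delta_0$ such that $a(\xi)=w_\beta(\xi)\vee m^*(\xi)$ for $\nu_0\le\xi<\delta_0$.

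Call $(n,\sigma)$ a \emph{request} if $n\ge\rho(\delta_0,\beta)$ and $\sigma$ is a finite partial function from $\omg\setminus\delta_0$ to $S$ such that, for each $\xi\in\dom\sigma$,
\begin{itemize}
\item $\sigma(\xi)$ is plain, or is a flag naming $(n,F_n(\delta_0))$ at $\xi$;
\item $|\sigma(\xi)|\ge m^*(\xi)$ and $\|\sigma(\xi)\|\le n$.
\end{itemize}
A point $u\in A$ \emph{answers} the request if it extends $\sigma$ and is equal to $a$ on $F_n(\delta_0)$.

\begin{clm}\label{answer}
Every request has an answer.
\end{clm}
\begin{proof}
Let $F=F_n(\delta_0)$. Let $\Gamma$ be the set of all $\nu\in(\nu_0,\omg)$ for which there are $u_\nu\in A$ and a countable $\beta_\nu\ge\nu$ such that
\begin{enumerate}[(i)]
\item $u_\nu\restriction F=a\restriction F$;
\item $F_n(\beta_\nu)\cap\nu=F$;
\item $u_\nu(\xi)=w_{\beta_\nu}(\xi)\vee m^*(\xi)$ for $\nu_0\le\xi<\nu$.
\end{enumerate}
All parameters in this definition are in $M$. By \eqref{r3}, $a$ and $\beta$ witness that $\delta_0\in\Gamma$, so $\Gamma$ is uncountable. Choose the sequence $(u_\nu,\beta_\nu)_{\nu\in\Gamma}$ in $M$.

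By elementarity, the ordinal given by Lemma \ref{free} for $\{\beta_\nu:\nu\in\Gamma\}$ can be taken below $\delta_0$. Hence there is $\nu\in\Gamma$ above $\dom\sigma$ such that $s_{e(\xi,\beta_\nu)}=\sigma(\xi)$ for all $\xi\in\dom\sigma$. For such $\xi$, (ii) gives $\rho(\xi,\beta_\nu)>n$ and $F_n(\beta_\nu)\cap(\xi+1)=F$. So $\sigma(\xi)$ is admissible at $(\xi,\beta_\nu)$, and $w_{\beta_\nu}(\xi)=\sigma(\xi)$. By (i) and (iii), $u_\nu$ is an answer.
\end{proof}

\noindent\textbf{Step 2. The level of $y$.}

Choose $q\in\omega$ larger than $p$, $k(\ell(a))$, $\rho(\delta_0,\ell(a))$, $\rho(\delta_0,\beta)$, and the heights of the markers of $a$ below $\delta_0$. For each $\xi<\omg$, only countably many requests have their domain inside $\xi$. So by \eqref{stat} there is a limit ordinal $\delta>\max\{\zeta,\eta\}$ such that
\begin{itemize}
\item $k(\delta)\ge\max\{q,\rho(\delta_0,\delta)\}$, and
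\item every request with domain inside $\delta$ has an answer of level less than $\delta$.
\end{itemize}
By \eqref{r3},
\begin{equation}\label{same}
F_n(\delta)\cap\delta_0=F_n(\delta_0)=F_n(\ell(a))\cap\delta_0\quad\text{for all }n\ge k(\delta).
\end{equation}

\noindent\textbf{Step 3. The definition of $y$.}

Put $y(\xi)=\infty$ for $\xi\ge\delta$. We define $y(\xi)$ for $\xi<\delta$ in increasing order, maintaining that
\begin{equation}\label{inv}
y(\xi)\text{ is admissible at }(\xi,\delta)\quad\text{and}\quad|y(\xi)|\ge m_y(\xi).
\end{equation}

At every coordinate not mentioned below we use the \emph{default value}
$$y(\xi)=w_\delta(\xi)\vee m_y(\xi).$$
To see that it satisfies \eqref{inv}, we need $m_y(\xi)<b(\xi,\delta)$. Let $y(\alpha)$ be a marker of height $h$ with $\alpha<\xi$ and $\rho(\alpha,\xi)\le h$. If $h\ge k(\delta)$, then $h<\rho(\alpha,\delta)$ by admissibility, so $\rho(\xi,\delta)>h$ by \eqref{r1}. In either case $h<b(\xi,\delta)$.

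\smallskip
\emph{Below $\delta_0$}, let $y$ be equal to $a$. For $\xi<\delta_0$, inequalities \eqref{r1} and \eqref{r2} give
$$\rho(\xi,\ell(a))\le\max\{\rho(\xi,\delta),\rho(\delta_0,\delta),\rho(\delta_0,\ell(a))\},$$
hence $b(\xi,\ell(a))\le b(\xi,\delta)$. Together with \eqref{same} and $k(\delta)\ge k(\ell(a))$, this shows that $a(\xi)$ is admissible at $(\xi,\delta)$. So \eqref{inv} holds.

\smallskip
\emph{For $\xi\in F_p(\zeta)\setminus\delta_0$}, let $y(\xi)=\pi_p(a(\xi))$. This is a plain letter with $\|y(\xi)\|\le p<k(\delta)$, and its height is $|a(\xi)|\ge m^*(\xi)=m_y(\xi)$.

\smallskip
\emph{At $\zeta$}, place a marker of height $p$ naming the box $\{v:v=_pz\text{ on }F_p(\zeta)\}$. Here \eqref{inv} follows from \eqref{zeta} and $p<k(\delta)$. Note that
\begin{equation}\label{yz}
y=_pz\text{ on }F_p(\zeta).
\end{equation}

\smallskip
\emph{Above $\zeta$}, we choose numbers $n_j$, points $u_j\in A$ and finite sets $I_j\subseteq\delta$ by recursion on $j\in\omega$. At stage $j$, take $n=n_j$ larger than $k(\delta)$ and all earlier $n_{j'}$, and so large that $F_n(\delta)$ contains $\zeta$, $\eta$ and all earlier $I_{j'}$. Let $\gamma=\gamma_n(\delta)$, and extend $y$ up to and including $\gamma$ by default values.

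Define $\sigma$ on $(F_n(\delta)\setminus\delta_0)\cup\{\gamma\}$ as follows. For $\xi\in F_n(\delta)\setminus\delta_0$, let $\sigma(\xi)=\pi_n(y(\xi))$. Since $|y(\xi)|<b(\xi,\delta)\le n$, this is a plain letter of height $|y(\xi)|\ge m^*(\xi)$. Let $\sigma(\gamma)$ be a flag of height $m^*(\gamma)<n$ naming $(n,F_n(\delta_0))$. Then $(n,\sigma)$ is a request. Let $u_j$ be an answer of level less than $\delta$. We have $\ell(u_j)>\gamma>\eta$ and, by \eqref{same},
\begin{equation}\label{uy}
u_j=_ny\text{ on }F_n(\delta).
\end{equation}

Put
$$I_j=\{\xi:\gamma<\xi<\delta,\ \rho(\xi,\delta)\le\rho(\ell(u_j),\delta)\}.$$
This finite set contains $\ell(u_j)$, and $\rho(\xi,\delta)>n$ for all $\xi\in I_j$. For $\xi\in I_j$, define $y(\xi)$ by the following rules.
\begin{enumerate}[\textbf{R}(1)]
\item If $|u_j(\xi)|<n$, let $y(\xi)=\pi_n(u_j(\xi))\vee m_y(\xi)$.
\item If $|u_j(\xi)|\ge n$, let $y(\xi)$ be a marker of height $n$ naming a box whose intersection with $X_\xi$ is
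$$C_\xi=\{v\in X_\xi:v(\gamma)=u_j(\gamma)\text{ and }v=_nu_j\text{ on }F_{\rho(\xi,\delta)}(\delta)\}.$$
\end{enumerate}
The $\xi$-box in \textbf{R}(2) exists, because a condition at a coordinate $\ge\xi$ holds either for all points of $X_\xi$ or for none. All markers placed so far have height at most $n$. So in both cases $m_y(\xi)\le|y(\xi)|$ and $\|y(\xi)\|\le n<\rho(\xi,\delta)$. As $y(\xi)$ is not a flag, \eqref{inv} holds.

The ordinals $\gamma_{n_j}(\delta)$ converge to $\delta$, so this defines all of $y$.

\medskip
\noindent\textbf{Step 4. The point $y$ belongs to $X_\delta$.}

For each $\nu<\delta$, only finitely many coordinates in $[\delta_0,\nu)$ do not carry the default value, and default values are not markers. Together with \eqref{inv}, this gives \textbf{X}(1) and \textbf{X}(2). Condition \textbf{X}(3) is inherited from $a$ for $\nu\le\delta_0$, and is witnessed by $w_\delta$ for $\nu>\delta_0$.

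\smallskip
We check \textbf{X}(4). For the markers below $\delta_0$ it is inherited from $a$, and for the marker at $\zeta$ it follows from \eqref{yz}. Consider a marker placed at $\alpha\in I_j$. Write $n=n_j$ and $\gamma=\gamma_n(\delta)$. Suppose that $v\in C_\alpha$ and $n\ge k(\alpha)$. We must show that $v=_ny$ on $F_n(\alpha)$. By \textbf{X}(1) for $v$,
\begin{equation}\label{small}
\|v(\xi)\|<n\quad\text{for all }\xi\in F_n(\alpha).
\end{equation}

The letter $v(\gamma)$ is a flag naming $(n,F_n(\delta_0))$, and it is admissible at $(\gamma,\alpha)$. Therefore
$$F_n(\alpha)\cap(\gamma+1)\subseteq F_n(\delta_0)\subseteq F_n(\delta).$$
Since $\rho(\alpha,\delta)>n$, the definition of $C_\alpha$ and \eqref{uy} show that $v=_nu_j=_ny$ on this set.

Now let $\xi\in F_n(\alpha)$ with $\xi>\gamma$. By \eqref{r1}, $\rho(\xi,\delta)\le\rho(\alpha,\delta)$. Hence $\xi\in I_j$ and $v(\xi)=_nu_j(\xi)$. By \eqref{small}, $|u_j(\xi)|=|v(\xi)|<n$, so $y(\xi)$ was defined by \textbf{R}(1). In particular, $y$ has no marker in $F_n(\alpha)$ above $\gamma$.

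It remains to see that $m_y(\xi)\le|v(\xi)|$, for then $y(\xi)=\pi_n(u_j(\xi))=_nv(\xi)$. Let $y(\alpha')$ be a marker of height $h$ with $\alpha'<\xi$ and $\rho(\alpha',\xi)\le h$. As $h\le n$, \eqref{r1} gives $\alpha'\in F_n(\alpha)$. By the previous paragraph $\alpha'\le\gamma$, so $\alpha'\in F_n(\delta_0)$. Consequently $h<q<n$ and $v(\alpha')=_ny(\alpha')$. By \eqref{small} and Claim \ref{letters}(b), $v(\alpha')$ is the same marker. So $|v(\xi)|\ge h$ by \textbf{X}(2) for $v$, as required.

\smallskip
Finally, we check \textbf{X}(5) for $n>k(\delta)$. If $n$ is none of the $n_j$, then $D_n(y)=\emptyset$. Let $n=n_j$, $\gamma=\gamma_n(\delta)$ and $u\in D_n(y)$. Then $u\in C_\alpha$ for some $\alpha\in I_j$ at which \textbf{R}(2) was used. Parts (a) and (b) follow from \eqref{uy} and the choice of $\sigma(\gamma)$.

Let $v$ and $r$ be as in (c), and put $\xi=\ell(v)$. Since $v(\gamma)=u(\gamma)\neq\infty$, we have $\xi>\gamma$. Since $r\le\rho(\alpha,\delta)$, it follows that $\xi\in I_j$ and that $v=_nu=_nu_j$ on $F_r(\delta)$. The set $F_r(\delta)$ contains $\xi$, and $v(\xi)=\infty$, so $|u_j(\xi)|\ge n$. Thus \textbf{R}(2) was used at $\xi$, and $v\in C_\xi\subseteq D_n(y)$.

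\smallskip
So $y\in X_\delta$. The marker at $\zeta$ gives $d(z,y)=2^{-p}$. For each $j$, rule \textbf{R}(2) was used at $\ell(u_j)$, and $u_j\in C_{\ell(u_j)}$. Hence $d(y,u_j)=2^{-n_j}$. Since $u_j\in A\setminus X_{\le\eta}$ and $n_j\to\infty$, the proof is complete.
\end{proof}

The main result follows.

\begin{cor}\label{maincor}
The symmetrizable space $(X,\tau)$ is Hausdorff, hereditarily Lindel\"of and not separable, and any two disjoint closed sets in it are separated by a clopen set. In particular, there is a symmetrizable L-space in ZFC.
\end{cor}
\begin{proof}
The space is Hausdorff because $\mu\subseteq\tau$. Each countable set lies in some $X_{\le\gamma}$, which is closed and omits $w_{\gamma+1}$. So $X$ is not separable.

Suppose that $z_\alpha\notin\cl_\tau\{z_\beta:\beta>\alpha\}$ for all $\alpha<\omg$. Levels are second countable, so each contains only countably many $z_\alpha$. Thus we may assume that $\ell(z_\alpha)$ is strictly increasing. Apply Theorem \ref{mainthm} to $A=\{z_\alpha:\alpha<\omg\}$, and take $\alpha$ with $\ell(z_\alpha)>\delta_0$. With $\eta=\ell(z_\alpha)$ we get $z_\alpha\in\cl_\tau\{z_\beta:\beta>\alpha\}$, a contradiction. Hence $\tau$ is hereditarily Lindel\"of, and so is the coarser topology $\mu$.

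Now let $H_0$ and $K_0$ be disjoint $\tau$-closed sets. By Theorem \ref{mainthm}, there is $\gamma<\omg$ such that
\begin{equation}\label{bounded}
(\cl_\mu H_0\setminus H_0)\cup(\cl_\mu K_0\setminus K_0)\subseteq X_{\le\gamma}.
\end{equation}
The levels $X_\delta$ for $\delta\le\gamma$, together with the $\mu$-clopen sets
$$E_h=\{x\in X:|x(\gamma)|\le h\}\qquad(h\in\omega),$$
form a countable cover of $X$ by $\mu$-closed sets. Enumerate it as $\{P_j:j\in\omega\}$. We construct disjoint $\tau$-closed sets $H_j$ and $K_j$ such that
\begin{enumerate}[(i)]
\item $H_{j+1}$ and $K_{j+1}$ are obtained from $H_j$ and $K_j$ by adding $\mu$-closed sets;
\item each point of $P_j$ has a ball contained in $H_{j+1}$ or in $K_{j+1}$.
\end{enumerate}

Given $H_j$ and $K_j$, their intersections with $P_j$ are $\mu$-closed. If $P_j$ is a level, this follows from Lemma \ref{basic}(c). If $P_j=E_h$, it follows from (i) and \eqref{bounded}, since $E_h\cap X_{\le\gamma}=\emptyset$. By Fact \ref{facts}(b), we can partition $P_j$ into two $\mu$-closed sets $Q\supseteq H_j\cap P_j$ and $Q'\supseteq K_j\cap P_j$.

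If $P_j=E_h$, then $Q$ and $Q'$ are $\mu$-open, and we put $H_{j+1}=H_j\cup Q$ and $K_{j+1}=K_j\cup Q'$. If $P_j$ is a level, apply Lemma \ref{thick} to $Q$ and $K_j\cup Q'$ to get $N$, and put $H_{j+1}=H_j\cup N$. Then apply it to $Q'$ and $H_{j+1}$ to get $N'$, and put $K_{j+1}=K_j\cup N'$.

The sets $\bigcup_jH_j$ and $\bigcup_jK_j$ are disjoint, and by (ii) every point of $X$ has a ball inside one of them. So they form a partition of $X$ into $\tau$-open sets, containing $H_0$ and $K_0$ respectively.
\end{proof}

\section{Further properties}\label{further}

Recall that a space is \emph{weakly first countable} if each point $x$ has a decreasing sequence of sets containing it, such that a set $U$ is open iff, for each $x\in U$, it contains one of the sets assigned to $x$. The balls $B_n(x)$ are such sequences. Thus Szentmikl\'ossy's theorem does not extend to this class.

\begin{cor}
There is a weakly first countable L-space in ZFC.
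\end{cor}

A Lindel\"of space with a $\sigma$-discrete network has a countable network and is therefore separable. So our example is also a ZFC example of a perfectly normal, paracompact, symmetrizable space without a $\sigma$-discrete network. In fact it lacks a much weaker metric-like property.

\begin{prop}
No countable family of closed sets separates the points of $(X,\tau)$. Consequently, $(X,\tau)$ has no $G_\delta$-diagonal.
\end{prop}
\begin{proof}
Let $H_i$ be $\tau$-closed for $i\in\omega$. By Theorem \ref{mainthm}, there is $\gamma<\omg$ such that $\cl_\mu H_i\setminus H_i\subseteq X_{\le\gamma}$ for all $i$. Since $\mu$ is hereditarily Lindel\"of, each $X\setminus\cl_\mu H_i$ is a countable union of basic $\mu$-open sets. Increasing $\gamma$, we may assume that all these basic sets depend only on coordinates below $\gamma$.

Let $x$ and $x'$ be obtained from $w_{\gamma+1}$ by changing the value at $\gamma$ to $(0,0,0)$ and $(0,1,0)$ respectively. These are distinct points of $X_{\gamma+1}$ which agree below $\gamma$. Hence they belong to the same sets $H_i$.

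A regular Lindel\"of space with a $G_\delta$-diagonal has a coarser separable metrizable topology (see \cite[Section 2]{G1}), and so has a countable family of closed sets separating points. This gives the second statement.
\end{proof}

\section{Questions}\label{quest}

In the proof of Theorem \ref{mainthm} the new point depends on an infinite sequence of choices, and we admitted all possible outcomes. So the construction gives no bound on $|X|$ better than $2^\omega$.

\begin{question}
Does PFA imply that every regular Lindel\"of symmetrizable space of size $\omg$ is separable?
\end{question}

The space of \cite{SS} has Lindel\"of finite powers. Lemma \ref{free} controls only one point at a time, so our argument says nothing about products.

\begin{question}
Is there in ZFC a symmetrizable L-space whose square is Lindel\"of?
\end{question}

Lemma \ref{thick} gives a way of proving normality for topologies defined by a symmetric. It may be useful for two other old questions, which to our knowledge are still open; see \cite{DGN,G2}.

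\begin{question}
\begin{enumerate}[(i)]
\item Is every point of a regular symmetrizable space a $G_\delta$?
\item Is there a symmetrizable Dowker space?
\end{enumerate}
\end{question}

\end{document}
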